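\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\setlist[enumerate]{label=\roman*)}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}{Example}

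\title[Bernstein-Sato roots of a topological class]{The Bernstein-Sato roots of a topological class of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a topological class of plane curve singularities, possibly reducible and non-reduced, we decide for each rational number whether it is a root of the local Bernstein-Sato polynomial of all, some or none of the members of the class, and with which multiplicity. This computes both the greatest common divisor and the least common multiple of these polynomials from the dual graph. In particular, the list of topological roots found by Blanco is complete in \([-1,0)\), and we determine the topological roots that it misses below \(-1\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(f\in\OO=\C\{x,y\}\) define a germ of a plane curve, which may have several branches and multiple components. We leave aside the classical case in which \(f\) is a monomial in suitable coordinates. Let \(\pi:Y\to(\C^2,0)\) be the minimal log resolution of \(f\), and write
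\[
F_\pi=\sum_{i\in T}N_iE_i,\qquad K_\pi=\sum_{i\in T}(k_i-1)E_i
\]
for the total transform and the relative canonical divisor. Here \(T=T_e\sqcup T_s\), where \(T_e\) indexes the exceptional curves and \(T_s\) the branches. The dual graph \(\Delta\) is the tree with vertex set \(T\) in which \(i\sim j\) when \(E_i\) meets \(E_j\). The elements of \(T_s\) are its \emph{arrowheads}. We denote by \(r_i\) the valency of \(i\), by \(v_i\) the order of vanishing along \(E_i\), and by \(\Gamma_i=v_i(\OO\setminus\{0\})\) its semigroup. The \emph{topological class} \(\TT\) of \(f\) consists of the germs with the same graph \(\Delta\) and the same numbers \((N_i,k_i)\).

The local Bernstein-Sato polynomial \(b_f(s)\) is the monic polynomial of least degree with \(b_f(s)f^s\in\DD[s]f^{s+1}\), where \(\DD\) denotes holomorphic differential operators. Its roots are rational and lie in \((-2,0)\), by \cite{Kas76} and \cite[Thm.~0.4]{Sai94}. They are not constant on \(\TT\). A number is a \emph{topological root} of \(\TT\) if it is a root of \(b_f\) for every \(f\in\TT\). We call it a \emph{possible root} if it is a root of \(b_f\) for some \(f\in\TT\).

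Building on work of Loeser \cite{Loe88}, Blanco \cite[Thm.~B]{Bla24} gave a list of topological roots for an arbitrary class, recalled in Section~\ref{sec-known}, and asked whether it is complete. The exact set of topological roots is known for branches with one Puiseux pair \cite{CN87}, and for branches with two pairs whose monodromy has distinct eigenvalues \cite{ACLM17}. Generic members of a class are studied in \cite{ACLM18,Bla19,Bla21}. More recently, Blanco and G\'omez-L\'opez \cite{BG26} obtained equations for the strata on which \(b_f\) is constant in a family of branches, again assuming distinct eigenvalues; see also \cite{AM26} for one Puiseux pair. As for upper bounds, a multiple of \(b_f\) for reduced curves is given in \cite{BMT07}.

In this work we determine the topological roots and the possible roots of every class.

\subsection{Main results}

Fix a rational number \(\alpha\in(0,1]\). The only roots congruent to \(-\alpha\) modulo \(\Z\) that can occur are \(-\alpha\) and \(-\alpha-1\).

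A vertex \(i\in T\) is \emph{resonant} if \(\alpha N_i\in\Z\). For a resonant \(i\in T_e\), let \(n_i\) be its number of non-resonant neighbors, and put
\[
\nu_i=\alpha N_i-k_i,\qquad \RR=\{i\in T_e\ \text{resonant}\mid n_i\geq3\}.
\]
A resonant vertex is \emph{terminal} if it is an arrowhead or has \(n_i>0\). A \emph{resonant chain} is a path in \(\Delta\) that joins two distinct terminal vertices and whose interior vertices are resonant and not terminal.

\begin{mainthm}\label{thm-A}
If there is a resonant chain, then \(-\alpha\) is a root of multiplicity \(2\) of \(b_f\) for every \(f\in\TT\). If there is none, then its multiplicity is at most \(1\) for every \(f\in\TT\), and
\begin{enumerate}
\item \(-\alpha\) is a possible root if and only if some arrowhead is resonant or \(\nu_i\geq0\) for some \(i\in\RR\);
\item \(-\alpha\) is a topological root if and only if some arrowhead is resonant or \(\nu_i\in\Gamma_i\) for some \(i\in\RR\).
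\end{enumerate}
\end{mainthm}

The existence of the double roots and the sufficiency in ii) are essentially Blanco's theorem in this range. Our proofs of them do not depend on it.

Below \(-1\) the divisors can no longer be examined one at a time. For \(g\in\OO\) and \(j\in T\), set
\[
a_j(g)=k_j+v_j(g)-\alpha N_j .
\]
If \(i\in\RR\) and \(a_i(g)=0\), the numbers \(a_j(g)\) with \(j\sim i\) are the residue numbers of \(g\,\dd x\wedge\dd y\) at \(E_i\) in the sense of \cite{Bla24}. We add those that are not positive integers, and obtain an integer
\[
e_i(g)=\sum_{j\sim i,\ a_j(g)\notin\Z_{>0}}a_j(g).
\]
A non-empty set \(S\subseteq\RR\) is \emph{deficient} if there are no \(i\in S\) and \(g\in\OO\) such that
\begin{equation}\label{eq-deficient}
a_i(g)=0,\qquad e_i(g)\leq1,\qquad a_j(g)>0\ \text{ for all } j\in S\setminus\{i\}.
\end{equation}
For any \(S\subseteq\RR\) we also put
\[
I_S=\{g\in\OO\mid v_i(g)>\nu_i\text{ for all }i\in S\},\qquad d(S)=\sum_{i\in S}(r_i-2)-c(S).
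\]
Here \(c(S)\) is the number of edges with both ends in \(S\), plus the number of connected components of \(\Delta\setminus S\) that consist only of resonant exceptional vertices.

\begin{mainthm}\label{thm-B}
The multiplicity of \(-\alpha-1\) as a root of \(b_f\) is at most \(1\) for every \(f\in\TT\). Moreover,
\begin{enumerate}
\item \(-\alpha-1\) is a possible root if and only if \(\RR\) contains a deficient set;
\item \(-\alpha-1\) is a topological root if and only if \(\dim_\C\OO/I_S<d(S)\) for some \(S\subseteq\RR\).
\end{enumerate}
\end{mainthm}

All these conditions are finite computations on the dual graph, see Remark~\ref{rmk-effective}. We can also say how \(-\alpha\) and \(-\alpha-1\) occur together.

\begin{maincor}\label{cor-C}
Theorems~\ref{thm-A} and~\ref{thm-B} determine \(\gcd_{f\in\TT}b_f\) and \(\operatorname{lcm}_{f\in\TT}b_f\). If the multiplicities of \(-\alpha\) and of \(-\alpha-1\) both vary on \(\TT\), then the pairs of multiplicities that occur are \((1,0)\), \((0,1)\) and, exactly when \(\sum_{i\in\RR}(n_i-2)\geq2\), also \((1,1)\).
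\end{maincor}

Thus, for each class modulo \(\Z\), we know every value that the corresponding factor of \(b_f\) takes on \(\TT\). We do not describe how the factors for different classes modulo \(\Z\) constrain one another; Example~\ref{ex-two} shows that they do. The next statement answers the question in the last section of \cite{Bla24}, in both of the forms in which it is posed there.

\begin{maincor}\label{cor-D}
Every topological root in \([-1,0)\) belongs to Blanco's list, but there are classes with topological roots below \(-1\) that do not. If a possible root \(\sigma\) is not in the list, then \(\sigma-1\) or \(\sigma+1\) is a possible root.
\end{maincor}

The proofs study the map \(P\) that sends \(g\in\OO\) to the cohomology class of \(gf^{-\alpha}\dd x\wedge\dd y\). In Sections~\ref{sec-line}--\ref{sec-roots} we reduce both theorems to deciding when \(P\) is zero and when it is surjective. The main tool, introduced in Section~\ref{sec-shears}, is a family of modifications of the Puiseux series of \(f\) that preserve \(\TT\) and act on \(P\) in a triangular way. A triangular dependence of residues on deformation parameters was used for branches in \cite{CN87,ACLM17,Bla19}. Here it is made to work for all divisors at once, with no assumption on valencies or on the monodromy.

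\section{Multivalued forms on the projective line}\label{sec-line}

Let \(\Sigma\subset\mathbb{P}^1\) be a non-empty finite set and let \(\Phi=\prod(w-p)^{\mu_p}\), with \(\mu_p\in\Q\), have all its branch points in \(\Sigma\). Let \(n\) be the number of branch points. By \emph{twisted} functions and forms we mean rational multiples of \(\Phi\) and \(\Phi\,\dd w\) with no poles outside \(\Sigma\). Twisted forms modulo differentials of twisted functions compute the first cohomology of a rank one local system on \(\mathbb{P}^1\setminus\Sigma\) \cite{Del70}.

A class has a residue at each point of \(\Sigma\) that is not a branch point. If \(n>0\), the cohomology has dimension \(|\Sigma|-2\) and the residues are independent, so the \emph{residue-free} classes form a space of dimension \(n-2\). If \(n=0\), a class is determined by its residues, whose only constraint is that they add up to zero.

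Let \(Z\subseteq\Sigma\) contain the branch points, and choose \(\epsilon_p\in\ord_p\Phi+\Z\) for \(p\in Z\). Let \(W(\epsilon)\) be the space of twisted forms that have order at least \(\epsilon_p-1\) at each \(p\in Z\) and are holomorphic elsewhere. With \(e=\sum_{p\in Z}\epsilon_p\in\Z\), we have
\begin{equation}\label{eq-dimW}
\dim W(\epsilon)=\max\{0,|Z|-1-e\}.
\end{equation}
Parts i) and ii) below are variants of results in \cite{ESV92} and \cite[Prop.~2.14]{DM86}.

\begin{lemma}\label{lem-line}
In \textup{ii)} and \textup{iii)}, assume that no \(\epsilon_p\) is a positive integer.
\begin{enumerate}
\item If \(e\leq1\), every residue-free class has a representative in \(W(\epsilon)\).
\item If \(W(\epsilon)\) contains a non-zero exact form, then \(e\leq0\).
\item If \(e\geq2\) and \(n\geq3\), then for a suitable position of the points of \(Z\) some residue-free class has no representative in \(W(\epsilon)\).
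\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\mathscr{L}\) be the line bundle of meromorphic multiples of \(\Phi\) that have order at least \(\epsilon_p\) at \(p\in Z\) and are holomorphic elsewhere. Its degree is \(-e\).

i) A twisted form \(\omega\) without residues has a local primitive \(u_p\) at each \(p\in\Sigma\). Since \(H^1(\mathscr{L})=0\), there is a twisted function \(u\) with \(u-u_p\in\mathscr{L}_p\) for all \(p\in\Sigma\). Then \(\omega-\dd u\in W(\epsilon)\).

ii) We have \(\ord_p\dd u=\ord_pu-1\) unless \(\ord_pu=0\). Hence \(\dd u\in W(\epsilon)\) implies \(u\in H^0(\mathscr{L})\), and so \(-e\geq0\).

iii) Take all points of \(Z\) finite. Then \(W(\epsilon)\) consists of the forms
\[
A(w)\prod_{p\in Z}(w-p)^{\epsilon_p-1}\dd w,\qquad A\in\C[w],\quad\deg A\leq\delta,
\]
with \(\delta=|Z|-2-e\). Let \(m=|Z|-n\) be the number of integral \(\epsilon_p\). We claim that, for any \(\delta\) and suitable positions, the polynomials \(A\) for which the \(m\) residues vanish form a space of dimension at most \(\max\{0,\delta+1-m\}\). This suffices, because \(\max\{0,n-1-e\}<n-2\).

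We argue by induction on \(m\), the case \(m=0\) being trivial. Put a point with \(\epsilon_p=\epsilon_0\notin\Z\) at \(0\) and a point with \(\epsilon_p=-b\in\Z_{\leq0}\) at \(\tau\). If \(u\) is the product of the remaining factors, the residue at \(\tau\) is
\[
\tau^{\epsilon_0-1-b}\Big(\tbinom{\epsilon_0-1}{b}u(0)A(0)+O(\tau)\Big),
\]
and the binomial coefficient is not zero. As \(\tau\to0\), the \(m\) linear conditions, suitably normalized, tend to the following ones: \(A=wA_1\), and \(A_1\) satisfies the \(m-1\) conditions of the problem in which the two points are merged into one with \(\epsilon_p=\epsilon_0-b\), and \(\delta\) is replaced by \(\delta-1\). Place the other points according to the induction hypothesis. The claim follows for small \(\tau\) by semicontinuity of the rank.
\end{proof}

\section{Residues along exceptional divisors}\label{sec-residues}

\subsection{Cohomology of the complement}

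Consider the map
\[
P:\OO\longrightarrow H=\frac{\Omega^2[1/f]f^{-\alpha}}{\dd(\Omega^1[1/f]f^{-\alpha})},\qquad P(g)=[gf^{-\alpha}\dd x\wedge\dd y].
\]
By the comparison theorem \cite{Del70}, \(H=H^2(U,L)\), where \(U\) is the complement of the curve in a Milnor ball and \(L\) is the local system defined by \(f^{\alpha}\). Up to homotopy, \(U\) is a union of circle bundles \(U_i\) over the curves \(E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j\), for \(i\in T_e\), glued along tori \(U_{ij}\).

If \(i\) is not resonant, \(L\) has no cohomology on \(U_i\) or on the adjacent tori. If \(i\) is resonant, \(L\) descends to \(E_i^\circ\), and the residue along \(E_i\) identifies \(H^2(U_i,L)\) with \(H_i=H^1(E_i^\circ,L)\). This space is as in Section~\ref{sec-line}, with \(|\Sigma|=r_i\) and \(n=n_i\). Let \(H_i'\subseteq H_i\) be the subspace of residue-free classes. It is non-zero exactly when \(i\in\RR\).

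\begin{lemma}\label{lem-MV}
The space \(H\) is identified with the space of tuples \((\xi_i)\in\bigoplus H_i\) such that \(\xi_i\) and \(\xi_j\) have opposite residues at \(E_i\cap E_j\), for all adjacent resonant \(i,j\in T_e\).
\end{lemma}

\begin{proof}
The condition says that \(\xi_i\) and \(\xi_j\) agree on \(U_{ij}\). By the Mayer-Vietoris sequence, it is enough to show that \(\bigoplus H_1(U_{ij},L^\vee)\to\bigoplus H_1(U_i,L^\vee)\) is injective. As \(\Delta\) is a tree, we can trivialize \(L\) compatibly on the tori between resonant vertices and on the \(U_i\) with \(n_i=0\). Let \(m_j\) be the meridian of \(E_j\), and take an element of the kernel, with component \(x_{ij}m_j+x_{ji}m_i\) on \(U_{ij}\).

If \(n_i>0\), then in \(H_1(U_i,L^\vee)\) the class \(m_i\) is zero and the meridians of the resonant neighbors are independent. So \(x_{ij}=0\) for all \(j\), and we set \(x_i=0\). If \(n_i=0\), the only relation is \(\sum_{j\sim i}m_j+(E_i^2)m_i=0\). So \(x_{ij}=x_i\) does not depend on \(j\), and \(\sum_jx_j=(E_i^2)x_i\), where \(j\) runs over the exceptional neighbors of \(i\). With signs alternating along the edges of \(\Delta\), the divisor \(\sum\pm x_iE_i\) is therefore orthogonal to each of its components. It is zero because the intersection form is negative definite.
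\end{proof}

The residues of \(\xi\in H\) at the double points of \(F_\pi\) form a \emph{flow}: an antisymmetric function on the oriented edges with resonant ends, whose sum vanishes at each resonant vertex that is not terminal. By Lemma~\ref{lem-MV}, every flow arises in this way, and the classes with zero flow form the subspace \(\bigoplus_{i\in\RR}H_i'\). Any edge in the support of a flow can be prolonged within the support to a resonant chain. Hence every flow is a linear combination of unit flows along resonant chains contained in its support.

\begin{lemma}\label{lem-dS}
For \(S\subseteq\RR\), the image \(H_S\) of \(H\) in \(\bigoplus_{i\in S}H_i\) has dimension \(d(S)\).
\end{lemma}

\begin{proof}
A tuple lies in \(H_S\) if and only if its residues extend to a flow. An edge with both ends in \(S\) imposes one condition. A connected component of the resonant part of \(\Delta\setminus S\) imposes no condition if it has a terminal vertex. Otherwise it imposes one, namely that the total incoming flow vanishes. The components of the second kind are those counted by \(c(S)\). The conditions involve disjoint sets of residues, so they are independent.
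\end{proof}

We write \(P_i(g)\in H_i\) for the components of \(P(g)\), and \(P_S=(P_i)_{i\in S}\). If \(a_i(g)>0\), then \(P_i(g)=0\). If \(a_i(g)=0\), then \(P_i(g)\) is the class of the Poincar\'e residue \(R_i(g)\). This is a non-zero twisted form on \(E_i\), of order at least \(a_j(g)-1\) at \(E_i\cap E_j\).

\subsection{Forms with prescribed residue numbers}

Consider vectors \(a\in\Q^T\) with \(a_j+\alpha N_j\in\Z\) for all \(j\), and define integers
\[
\delta_j(a)=-(E_j^2)a_j-2-\sum_{k\sim j}(a_k-1)\quad(j\in T_e),\qquad \delta_j(a)=a_j-1+\alpha N_j\quad(j\in T_s).
\]
Let \(g\) be meromorphic and \(a(g)=(a_j(g))_j\). For \(j\in T_s\) we have \(\delta_j(a(g))=v_j(g)\). For \(j\in T_e\), adjunction shows that \(\delta_j(a(g))\) is the intersection number of \(E_j\) with the part of the divisor of \(\pi^*g\) not supported on \(F_\pi\). Let \(\varphi_j\) be an equation of the branch \(j\) if \(j\in T_s\). If \(j\in T_e\), let it be a \emph{curvette}, that is, an equation of a branch whose strict transform is transversal to \(E_j\) at a general point. The numbers \(\delta_j(a)\) determine \(a\), so
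\begin{equation}\label{eq-realize}
a=a(g)\text{ for some }g\in\OO\setminus\{0\}\iff\delta_j(a)\geq0\text{ for all }j,
\end{equation}
and in that case one can take \(g=\prod\varphi_j^{\delta_j(a)}\).

\begin{remark}\label{rmk-effective}
By \eqref{eq-realize}, the set of vectors \(a(g)\) depends only on \(\TT\). Hence so do the semigroups \(\Gamma_i\) and the deficient sets. Among the vectors \(a(g)\) with given lower bounds there is a least one, computed by the usual unloading procedure. Since \(e_i\) is monotone, it suffices to test \eqref{eq-deficient} on the least vector with \(a_i\geq0\) and \(a_j>0\) for \(j\in S\setminus\{i\}\). Finally, the Hoskin-Deligne formula \cite[\S4.7]{Cas00} gives \(\dim\OO/I_S=-\frac12D\cdot(D+K_\pi)\), where \(D\) is the least antinef exceptional divisor whose coefficient at each \(i\in S\) exceeds \(\nu_i\).
\end{remark}

\begin{lemma}\label{lem-beta}
For each resonant \(i\in T_e\) there is a vector \(\beta^i\) as above such that \(\beta^i_i=0\), such that \(\beta^i_j>0\) and \(\delta_j(\beta^i)\geq0\) for \(j\neq i\), and such that \(\beta^i_j\leq1\) for \(j\sim i\).
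\end{lemma}

\begin{proof}
Let \(C_i\) be the strict transform of a curvette at \(E_i\), and let \(B=K_\pi-\lfloor\alpha F_\pi\rfloor+mC_i\) with \(m\gg0\). The divisor \(mC_i-\alpha F_\pi\) is \(\pi\)-nef, so \(R^1\pi_*\OO_Y(B)=0\) by the relative Kawamata-Viehweg theorem \cite[\S9.1]{Laz04}. Thus every section of \(\OO_Y(B+E_i)|_{E_i}\) lifts to \(Y\). This bundle has non-negative degree, so it has a section that vanishes at no point \(E_i\cap E_j\). A lift is a meromorphic function \(u\) with \(a_i(u)=0\) and \(a_j(u)\geq1-\{\alpha N_j\}\) for \(j\neq i\), with equality for \(j\sim i\). Outside \(F_\pi\) it has poles only along \(C_i\). Take \(\beta^i=a(u)\).
\end{proof}

The next two lemmas play the roles of the admissible chains and of Theorem~A in \cite{Bla24}.

\begin{lemma}\label{lem-chain}
For each resonant chain there is a product \(g\) of powers of the \(\varphi_j\) with \(a_j(g)=0\) on the chain and \(a_j(g)>0\) off it. The flow of \(P(g)\) is a non-zero multiple of the unit flow along the chain.
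\end{lemma}

\begin{proof}
Set \(a=0\) on the chain, and \(a=\beta^i\) on the components of its complement that are attached to the vertex \(i\). Then \(\delta_j(a)\geq0\) off the chain. At an arrowhead \(j\) of the chain, \(\delta_j(a)=\alpha N_j-1\geq0\). At an exceptional vertex \(i\) of the chain, \(\delta_i(a)=-2+\sum_{j\sim i}(1-a_j)\) and every summand is non-negative. If \(i\) is interior, two summands equal \(1\). If \(i\) is an endpoint, one equals \(1\) and a non-resonant neighbor gives another positive one, so the integer \(\delta_i(a)\) exceeds \(-1\). Now apply \eqref{eq-realize}. The resulting form has non-zero double residues exactly at the edges of the chain.
\end{proof}

If \(i\in\RR\) and \(a_i(g)=0\), let \(W_i(g)\) be the space \(W(\epsilon)\) on \(E_i\) for which \(Z\) consists of the points \(E_i\cap E_j\) with \(a_j(g)\notin\Z_{>0}\), and \(\epsilon\) takes the values \(a_j(g)\). It contains \(R_i(g)\), and \(e=e_i(g)\).

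\begin{lemma}\label{lem-W}
Let \(i\in\RR\) and \(a_i(g)=0\).
\begin{enumerate}
\item Every non-zero element of \(W_i(g)\) equals \(R_i(g')\) for some \(g'\in\OO\) such that \(a_i(g')=0\), and \(a_j(g')>0\) whenever \(a_j(g)>0\).
\item Suppose that \(e_i(g)\leq0\), and let \(B\) be a component of \(\Delta\setminus\{i\}\) that meets \(T_e\). Then there is \(g'\in\OO\) with \(a_i(g')=0\) and \(e_i(g')\leq1\), such that \(a_j(g')>0\) whenever \(a_j(g)>0\), and also whenever \(j\in B\cap T_e\) and \(a_j(g)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Modify \(a(g)\) by replacing it with \(\beta^i\) on each component of \(\Delta\setminus\{i\}\) whose vertex \(j\sim i\) has \(a_j(g)\in\Z_{>0}\). These neighbors now have value \(1\). The new vector \(a\) satisfies \eqref{eq-realize}, and \(\delta=\delta_i(a)\) equals \(|Z|-2-e_i(g)\). Put \(h=\prod_{j\neq i}\varphi_j^{\delta_j(a)}\), and let \(\varphi,\varphi'\) be curvettes at two different points of \(E_i\). The quotient \(\varphi'/\varphi\) restricts to a coordinate on \(E_i\). Hence the \(\delta+1\) forms \(R_i(h\varphi^k\varphi'^{\,\delta-k})\) are independent, and by \eqref{eq-dimW} they are a basis of \(W_i(g)\). This proves i).

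In ii) we have \(\delta\geq1\), since \(|Z|\geq3\). Let \(j_0\) be the neighbor of \(i\) in \(B\). Choose \(\lambda\) so that \(u=\varphi'/\varphi-\lambda\) vanishes at \(E_i\cap E_{j_0}\), and put \(g'=h\varphi^\delta u\in\OO\). The function \(u\) is holomorphic along all \(E_j\) with \(j\neq i\). It therefore vanishes on the connected compact curve \(\bigcup_{j\in B\cap T_e}E_j\). As \(u|_{E_i}\) has a single simple zero, \(v_{j_0}(u)=1\) and \(v_j(u)=0\) for the other neighbors of \(i\). So \(e_i(g')\leq e_i(g)+1\), and \(g'\) is as required.
\end{proof}

\begin{corollary}\label{cor-nonzero}
If \(i\in\RR\) and \(\nu_i\in\Gamma_i\), then \(P_i\neq0\).
\end{corollary}

\begin{proof}
Take \(g\) with \(a_i(g)=0\). If \(P_i(g)=0\), then \(e_i(g)\leq0\) by Lemma~\ref{lem-line}~ii). In that case Lemmas~\ref{lem-line}~i) and~\ref{lem-W}~i) show that the image of \(P_i\) contains \(H_i'\neq0\).
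\end{proof}

\subsection{Relations}

Let \(\emptyset\neq S\subseteq\RR\). A tuple \(\gamma=(\gamma_i)\in\bigoplus_{i\in S}H_i^*\) has \emph{support} \(S\) if each \(\gamma_i\) is non-zero on \(H_i'\). Such a tuple is a \emph{relation} if \(\gamma\circ P_S=0\).

\begin{lemma}\label{lem-relation}
The map \(P\) fails to be surjective if and only if there is a relation.
\end{lemma}

\begin{proof}
A relation defines a non-zero linear form on \(H\) that kills \(P(\OO)\). Conversely, let \(\gamma\) be such a form, and let \(S\) be the set of \(i\in\RR\) with \(\gamma(H_i')\neq0\). Let \(\xi\) be in the kernel of \(H\to H_S\). Its flow is a combination of unit flows along chains that avoid \(S\). By Lemma~\ref{lem-chain}, it is the flow of some \(P(g)\) with \(P_S(g)=0\). Then \(\xi-P(g)\in\bigoplus_{i\notin S}H_i'\), so \(\gamma(\xi)=0\). Hence \(\gamma\) factors through \(H_S\). In particular \(S\neq\emptyset\), and any extension of \(\gamma\) to \(\bigoplus_{i\in S}H_i\) is a relation.
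\end{proof}

\section{Residues and roots}\label{sec-roots}

The following proposition is close to the descriptions of roots through the saturated Brieskorn lattice \cite{Mal75} and the pole order filtration \cite{Sai07}. We give a proof that covers multiplicities and non-reduced curves.

\begin{proposition}\label{prop-roots}
For every \(f\in\TT\) the following hold.
\begin{enumerate}
\item The number \(-\alpha-1\) is a root of \(b_f\) if and only if \(P\) is not surjective, and then it is simple.
\item The multiplicity of \(-\alpha\) is \(2\) if there is a resonant chain, and at most \(1\) otherwise.
\item If there is no resonant chain, then \(-\alpha\) is a root if and only if some arrowhead is resonant or \(P\neq0\).
\end{enumerate}
\end{proposition}

\begin{proof}
Put \(z=s+\alpha\) and \(\Lambda=\C[s]_{(z)}\). Let \(\MM=(\OO[1/f]\otimes\Lambda)f^s\) and \(\MM_m=(\DD\otimes\Lambda)f^{s+m}\). The multiplicity of \(-\alpha+m\) in \(b_f\) is the least \(k\) such that \(z^k\) kills \(\MM_m/\MM_{m+1}\). Since the roots lie in \((-2,0)\), we have \(\MM_{-1}=\MM\). Put \(M=\MM/z\MM=\OO[1/f]f^{-\alpha}\). Then \(\Omega^2\otimes_\DD M=H\), and the image of \(\Omega^2\otimes_\DD\DD f^{-\alpha}\) in \(H\) is \(P(\OO)\). Recall that \(\Omega^2\otimes_\DD-\) is an equivalence between \(\DD\)-modules supported at the origin and vector spaces.

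The module \(M/\DD f^{-\alpha}\) is supported at the origin, because near any other point of the curve \(f\) is a power of a coordinate and \(\alpha>0\). So it vanishes if and only if \(P\) is surjective. It is the reduction modulo \(z\) of \(\MM/\MM_0\), on which \(z\) is nilpotent. This proves the first assertion of i).

To bound the multiplicities, let \(\MM_Y\) be the analogue of \(\MM\) on \(Y\), and let \(\mathscr{N}=(\DD_Y\otimes\Lambda)f^{s+m}\) with \(m\geq1\). Locally \(f=u^av^b\), and \(\MM_Y\) is generated over \(\OO_Y\otimes\Lambda\) by monomials \(u^{as+i}v^{bs+j}\). Differentiating \(f^{s+m}\), we see that \(z^k\) times such a monomial lies in \(\mathscr{N}\), where \(k\leq2\) is the number of its exponents that are negative integers at \(s=-\alpha\). Let \(\mathscr{K}\) be the submodule generated by \(z\MM_Y\) and the monomials with \(k\leq1\). Then \(z\mathscr{K}\subseteq\mathscr{N}\). The quotient \(\MM_Y/\mathscr{K}\) is the sum of one copy of the delta module \(\OO[1/uv]/(\OO[1/u]+\OO[1/v])\) at each crossing of two resonant divisors.

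Since \(\pi\) is an isomorphism over \(f\neq0\), we have \(\pi_+\MM_Y=\MM\). We obtain an exact sequence
\[
\mathcal{H}^0\pi_+\mathscr{K}\longrightarrow\MM\xrightarrow{\ \tau\ }\mathscr{B},
\]
where \(\mathscr{B}\) is a sum of delta modules at the origin and \(\tau\) factors through \(M\). The image of \(\mathcal{H}^0\pi_+(\DD_Y[s]f^s)\) in \(\OO[1/f][s]f^s\) is finitely generated \cite{Kas76}, so it lies in \(\DD[s]f^{s-c}\) for some \(c\geq0\). Taking \(m=c+1\) and replacing \(s\) by \(s+m\), we see that the image of \(\mathcal{H}^0\pi_+\mathscr{N}\) lies in \(\MM_1\). Therefore
\begin{equation}\label{eq-ker}
z\MM\subseteq\ker\tau,\qquad z\ker\tau\subseteq\MM_1.
\end{equation}

The de Rham functor commutes with \(\pi_+\). So the map \(H\to\Omega^2\otimes_\DD\mathscr{B}\) induced by \(\tau\) takes the coefficient of \(\dd u\wedge\dd v/uv\) at each of these crossings, that is, it takes the flow. By Lemma~\ref{lem-chain}, every flow comes from \(P(\OO)\). Hence \(\tau(\MM_0)=\tau(\MM)\), and \eqref{eq-ker} gives \(z\MM\subseteq\MM_0\) and \(z^2\MM\subseteq\MM_1\). If there is no resonant chain, then \(\tau=0\) and \(z\MM\subseteq\MM_1\). This completes i) and proves the upper bounds in ii).

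Suppose that there is a resonant chain. Take \(g\) from Lemma~\ref{lem-chain} and a cutoff function \(\chi\geq0\) equal to \(1\) near the origin. Computing on \(Y\), we see that \(I(s)=\int|g|^2|f|^{2s}\chi\) converges for \(\operatorname{Re}s>-\alpha\), and that it is bounded below by a positive multiple of \((s+\alpha)^{-2}\) as \(s\) decreases to \(-\alpha\). If \(b_f(s)f^s=Q(s)f^{s+1}\), integration by parts gives
\[
b_f(s)I(s)=\int f|f|^{2s}\,\overline{g}\;Q(s)^*(g\chi).
\]
For small \(\varepsilon>0\) and \(\sigma>-\alpha-\varepsilon\), the function \(|g||f|^{2\sigma+1}\) is the product of the locally square integrable functions \(|g||f|^{-\alpha+\varepsilon}\) and \(|f|^{2\sigma+1+\alpha-\varepsilon}\). So the right-hand side is holomorphic at \(-\alpha\), and \((s+\alpha)^2\) divides \(b_f\). This proves ii).

Finally, suppose that there is no resonant chain. If an arrowhead \(j\) is resonant, then \(-\alpha\) is a root of the Bernstein-Sato polynomial of \(u^{N_j}\), which divides \(b_f\). Otherwise \(\MM/\MM_1=M/\DD f^{1-\alpha}\) is supported at the origin. It corresponds to the vector space \(H/P(f\OO)\), which is \(H\) because \(a_i(f)>0\) for all \(i\). Its submodule \(\MM_0/\MM_1\) corresponds to \(P(\OO)\). This proves iii).
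\end{proof}

\section{Shears of Puiseux series}\label{sec-shears}

\subsection{Discs and levels}

Choose coordinates such that \(x=0\) is not tangent to the curve. Units change neither \(b_f\) nor \(\TT\), so from now on \(f=\prod(y-\eta)\) is a Weierstrass polynomial. Its roots \(\eta\), counted with multiplicity, have order at least \(1\) in the field \(K\) of convergent Puiseux series in \(x\). Let \(G\) be the Galois group of \(K\) over \(\C\{x\}[1/x]\). The map \(P\) kills a power of the maximal ideal, so we may restrict it to \(\PP=\C\{x\}[y]\).

We use the classical description of divisors by Puiseux series, see \cite[Ch.~5]{Cas00} and \cite[Chs.~4 and~6]{FJ04}. Each \(i\in\RR\) corresponds to the \(G\)-orbit of a disc
\[
D_i=\{\eta\in K\mid\ord(\eta-y_i)\geq\rho_i\},\qquad\rho_i\in\Q_{\geq1},
\]
whose center \(y_i\) is chosen to be fixed by the stabilizer \(G_i\) of \(D_i\). The \emph{expansion at \(i\)} of a function is obtained by substituting \(y=y_i+x^{\rho_i}w\). For \(g\in\PP\), its order in \(x\) is \(v_i(g)/v_i(x)\). The \emph{coordinate} of \(\eta\in D_i\) is the coefficient of \(x^{\rho_i}\) in \(\eta-y_i\), and \(\Sigma_i\subset\C\) denotes the set of coordinates of the roots of \(f\) in \(D_i\).

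The group \(G_i\) multiplies \(x^{\rho_i}\) by the elements \(\zeta\) of the group \(\boldsymbol\mu_{q_i}\) of \(q_i\)-th roots of unity, for some \(q_i\geq1\). For \(\ell\in\frac1{v_i(x)}\Z\), it then multiplies \(x^\ell\) by \(\zeta^\kappa\), for some integer \(\kappa=\kappa(\ell)\). The curve \(E_i\) is the quotient of the projective \(w\)-line by \(\boldsymbol\mu_{q_i}\). The points of \(E_i\setminus E_i^\circ\) are the images of \(\Sigma_i\), of \(0\) if \(q_i>1\), and of \(\infty\) if \(\rho_i>1\). As \(r_i\geq3\), it follows that \(D_i\) is the smallest disc containing some pair of roots of \(f\).

Define the \emph{level} of \(g\in\PP\) at \(i\) by \(\ell_i(g)=-a_i(g)/v_i(x)\), with \(\ell_i(0)=-\infty\). Since \(k_i=(1+\rho_i)v_i(x)\), the expansion at \(i\) reads
\begin{equation}\label{eq-expansion}
gf^{-\alpha}\dd x\wedge\dd y=x^{-\ell_i(g)}\big(\Psi_i(g)+o(1)\big)\frac{\dd x}{x}\wedge\dd w,\qquad\Psi_i(g)=\text{const}\cdot\prod_p(w-p)^{o_p}.
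\end{equation}
Here \(o_p\) is the number of roots of \(g\) with coordinate \(p\), minus \(\alpha\) times the same number for \(f\). The symbols \(O(x^\ell)\) and \(o(x^\ell)\) stand for series of order \(\geq\ell\) and \(>\ell\) in \(x\).

Pull-back embeds \(H_i\) in the twisted cohomology of the punctured \(w\)-line. Up to a constant factor, which we ignore, \(P_i(g)\) becomes the class of the coefficient of \(x^0\,\dd x/x\) in \eqref{eq-expansion}.

Say that \(u\in\C(w)\) has \emph{weight} \(\kappa\) if \(u(\zeta w)=\zeta^\kappa u(w)\) for all \(\zeta\in\boldsymbol\mu_{q_i}\). If \(\ell_i(g)=\ell\), the form \(\Psi_i(g)u\,\dd w\) descends to \(E_i\) exactly when \(u\) has weight \(\kappa(\ell)\). Indeed, take a meromorphic function \(h\) with \(a_i(gh)=0\) and leading term \(x^\ell u_0(w)\). Then \(u_0\) has weight \(\kappa(\ell)\) because \(h\) is \(G_i\)-invariant, and \(\Psi_i(g)u_0\,\dd w\) is the pull-back of a Poincar\'e residue.

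Fix a total order on \(\RR\) along which \(\rho_i\) is non-decreasing, and order the pairs \((\ell,i)\) lexicographically.

\subsection{Shears}

Fix \(i\in\RR\) and \(\ell\in\frac1{v_i(x)}\Z_{\geq0}\), and let \(\kappa=\kappa(\ell)\). A \emph{shear of type} \((\ell,i)\) is a function \(t:\Sigma_i\to\C\) with \(t(\zeta p)=\zeta^{\kappa+1}t(p)\). The shears of a given type form a vector space. For \(\eta\in D_i\) with coordinate \(p\in\Sigma_i\), put
\[
\eta^t=\eta+t(p)x^{\rho_i+\ell}.
\]
This is \(G_i\)-equivariant. We extend it \(G\)-equivariantly to the conjugates of these series, and by the identity to the rest of \(K\). For \(g=g_0(x)\prod(y-\eta)\in\PP\), put \(g^t=g_0(x)\prod(y-\eta^t)\). Only the Weierstrass factor of \(g\) is modified, so \(g^t\in\PP\).

If \(\ell>0\), then \(\eta\mapsto\eta^t\) is a bijection of \(K\) that preserves the orders of all differences, and \(g\mapsto g^t\) is a (non-linear) bijection of \(\PP\). If \(\ell=0\), we only use small shears and a fixed \(g\); the orders of the differences between the roots of \(fg\) are then preserved. In both cases the characteristic exponents, contacts and multiplicities of the branches do not change, so \(f^t\in\TT\).

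As center of the disc \(D_j\) of \(f^t\) we take \(y_j^t\) if \(D_j\) is strictly contained in a conjugate of \(D_i\), and \(y_j\) otherwise. The levels of \(g^t\) with respect to \(f^t\) are those of \(g\) with respect to \(f\). Let \(P_j^t\) be the residue maps of \(f^t\). If \(\ell_i(g)=\ell\), define
\[
\partial_t(g)=-\Big[\Psi_i(g)\sum_{p\in\Sigma_i}\frac{t(p)\,o_p}{w-p}\,\dd w\Big].
\]

\begin{lemma}\label{lem-shear}
Let \(t\) be a shear of type \((\ell,i)\) with \(\ell>0\). Then \(\Psi_j(g^t)=\Psi_j(g)\) for all \(j\in\RR\), so \(f\) and \(f^t\) have the same spaces \(H_j\). Moreover,
\begin{enumerate}
\item \(P_j^t(g^t)=P_j(g)\) if \((\ell_j(g),j)<(\ell,i)\);
\item \(P_i^t(g^t)=P_i(g)+\partial_t(g)\) if \(\ell_i(g)=\ell\).
\end{enumerate}
For \(\ell=0\), the spaces \(H_j\) of \(f^{\varepsilon t}\) form flat bundles over a small disc of values of \(\varepsilon\). Part \textup{i)} holds for \(\varepsilon t\), and if \(\ell_i(g)=0\) the derivative of \(P_i^{\varepsilon t}(g^{\varepsilon t})\) at \(\varepsilon=0\) is \(\partial_t(g)\).
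\end{lemma}

\begin{proof}
Let \(\ell>0\), and consider a factor \(y_j+x^{\rho_j}w-\eta\) of the expansion of \(f\) or \(g\) at \(j\). If its order exceeds \(\rho_i\), then \(y_j\) and \(\eta\) are translated by the same amount, and the factor does not change. Otherwise it changes by \(O(x^{\rho_i+\ell})\). So it is multiplied by \(1+O(x^\ell)\), and by \(1+o(x^\ell)\) if its order is less than \(\rho_i\).

Let \(j\leq i\). Then the center \(y_j\) is kept, and only roots in conjugates of \(D_i\) move. Their factors have order less than \(\rho_i\), unless \(j=i\) and \(\eta\in D_i\). In that case, if \(\eta\) has coordinate \(p\in\Sigma_i\), the factor is multiplied by \(1-t(p)x^\ell/(w-p)+o(x^\ell)\). Altogether, \eqref{eq-expansion} at \(j\) is multiplied by \(1+O(x^\ell)\) for every \(j\), by \(1+o(x^\ell)\) for \(j<i\), and by
\[
1-x^\ell\sum_{p\in\Sigma_i}\frac{t(p)\,o_p}{w-p}+o(x^\ell)
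\]
for \(j=i\). Taking the coefficient of \(x^0\) gives i) and ii).

Let \(\ell=0\). In i), both sides vanish if \(\ell_j(g)<0\). Otherwise \(\ell_j(g)=0\) and \(j<i\), and the same estimate shows that \(\Psi_j(g)\) does not change. At \(i\), the leading term becomes \(\text{const}\cdot\prod(w-p-\varepsilon t(p))^{o_p}\), with the same constant and with \(t(p)=0\) for \(p\notin\Sigma_i\). Differentiating in \(\varepsilon\) gives the last assertion.
\end{proof}

The classes \(\partial_t(g)\) need not span \(H_i'\). The next lemma supplies the missing classes by moving the roots of \(g\) instead of those of \(f\).

\begin{lemma}\label{lem-span}
Let \(g\in\PP\) have level \(\ell=\ell_i(g)\geq0\) at \(i\). Let \(V(g)\subseteq H_i\) be the space of classes \(P_i(g')\), where \(g'\in\PP\) satisfies \(\ell_i(g')\leq0\), and \(\ell_j(g')<0\) for all \(j\in\RR\) with \((\ell_j(g),j)<(\ell,i)\). Then
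\[
H_i'\subseteq V(g)+\{\partial_t(g)\mid t\text{ a shear of type }(\ell,i)\}.
\]
Moreover, if \(\Psi_i(g)\) vanishes at a point of \(\C\setminus(\Sigma_i\cup\{0\})\), then \(\nu_i\in\Gamma_i\).
\end{lemma}

\begin{proof}
Let \(h=\prod(y-\eta)\), where \(\eta\) runs over the roots of \(g\) in \(D_i\) whose coordinate is not in \(\Sigma_i\). Let \(m=\deg h\), and let \(x^{m\rho_i}\overline h(w)\) be the leading term of \(h\) at \(i\). Take \(A\in\C[w]\) of degree less than \(m\) such that \(A/\overline h\) has weight \(\kappa\). Then
\[
\psi=x^{\ell+m\rho_i}A\big((y-y_i)/x^{\rho_i}\big)\big/h
\]
is \(G_i\)-invariant. The function \(g'=g\sum_{\sigma\in G/G_i}\sigma(\psi)\) is a \(G\)-invariant polynomial in \(y\) with coefficients of non-negative order, so \(g'\in\PP\).

We estimate the order of \(\sigma(\psi)\) at \(j\in\RR\). Suppose first that \(D_j\subseteq\sigma D_i\). Since \(D_j\) contains a root of \(f\), every factor of \(\sigma(h)\) has order exactly \(\rho_i\), while \(y-\sigma y_i\) has order at least \(\rho_i\). So \(\sigma(\psi)=O(x^\ell)\). If \(D_j\not\subseteq\sigma D_i\), all these linear factors have the same order, which is less than \(\rho_i\). As \(\deg A<m\), we get \(\sigma(\psi)=o(x^\ell)\). It follows that \(\ell_j(g')\leq\ell_j(g)-\ell\) for all \(j\), with strict inequality for \(j<i\), and that
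\begin{equation}\label{eq-free}
P_i(g')=\big[\Psi_i(g)\,(A/\overline h)\,\dd w\big]\in V(g).
\end{equation}
If \(\overline h\) has a non-zero root, then \(m\geq q_i\), and we can take for \(A\) a monomial. Then \(\ell_i(g')=0\), which proves the last assertion.

Let \(\Sigma'=\{p\in\Sigma_i\mid o_p\neq0\}\). The function \(\Psi'=\Psi_i(g)/\overline h\) has order zero outside \(Z=\Sigma'\cup\{\infty\}\). Apply Lemma~\ref{lem-line}~i) on the \(w\)-line with \(\epsilon_p=\ord_p\Psi'\), so that \(e=0\). It shows that every class in \(H_i'\) is represented by a form \(\Psi_i(g)u\,\dd w\) with
\[
u=\frac1{\overline h}\sum_{p\in\Sigma'}\frac{\lambda_p}{w-p},\qquad\lambda_p\in\C.
\]
The space of such \(u\) is stable under \(\boldsymbol\mu_{q_i}\), so by averaging we may assume that \(u\) has weight \(\kappa\). By partial fractions, \(u=A/\overline h+\sum_{p\in\Sigma'}\lambda_p'/(w-p)\) with \(\deg A<m\), and both summands have weight \(\kappa\). The first contributes the class \eqref{eq-free}. The second contributes \(\partial_t(g)\), where \(t(p)=-\lambda_p'/o_p\) on \(\Sigma'\) and \(t=0\) elsewhere.
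\end{proof}

In the next two sections, \(\Pi\) is the finite ordered set of pairs \((\ell,i)\) with \(i\in\RR\), \(\ell\in\frac1{v_i(x)}\Z\) and \(0<\ell\leq\ell_i(1)\). It contains \((\ell_i(g),i)\) whenever \(\ell_i(g)>0\).

\section{Proof of Theorem A}

\begin{proposition}\label{prop-vanish}
Assume that there is no resonant chain and that \(\nu_i\notin\Gamma_i\) for all \(i\in\RR\). Then \(P=0\) for some member of \(\TT\). If in addition \(\nu_i\geq0\) for some \(i\in\RR\), then \(P\) has rank one for some member of \(\TT\).
\end{proposition}

\begin{proof}
By hypothesis \(H=\bigoplus_{i\in\RR}H_i'\), and no level is ever zero. We go through the pairs \((\ell,i)\in\Pi\) in increasing order, and assume at each step that
\begin{equation}\label{eq-induction}
P_j(g)=0\quad\text{whenever}\quad(\ell_j(g),j)<(\ell,i).
\end{equation}
For the first pair this holds for every \(f\), as it only concerns negative levels. We shall modify \(f\) so that, in addition, \(P_i(g)=0\) whenever \(\ell_i(g)=\ell\).

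If no element has level \(\ell\) at \(i\), there is nothing to do. Otherwise, the leading terms \(\Psi_i(g)\) of such elements are all proportional. If they were not, a non-zero linear combination of them would vanish at a general point, contradicting the last assertion of Lemma~\ref{lem-span}. Fix one such \(g\). We have \(V(g)=0\) and \(P_i(g)\in H_i'\), so Lemma~\ref{lem-span} gives a shear \(t\) of type \((\ell,i)\) with \(\partial_t(g)=-P_i(g)\). By Lemma~\ref{lem-shear}, the germ \(f^t\) still satisfies \eqref{eq-induction}, and \(P_i^t(g^t)=0\). Every element of level \(\ell\) at \(i\) is a constant multiple of \(g^t\) plus an element of lower level, so \(f^t\) is as required. After the last pair we have \(P=0\).

Now suppose that \(P=0\) and that some \(\nu_j\geq0\). Since \(0\in\Gamma_j\), the set \(\Pi\) is not empty. Let \((\ell,i)\) be its largest element. The elements of level \(\ell\) at \(i\) are those that do not vanish at the origin. By Lemma~\ref{lem-span}, some shear \(t\) of this type has \(\partial_t(1)\neq0\). By Lemma~\ref{lem-shear}, \(P_j^t=0\) for \(j\neq i\), and the kernel of \(P_i^t\) is the maximal ideal.
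\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Proposition~\ref{prop-roots} gives the assertions on multiplicities and settles the case of a resonant arrowhead. In the remaining case, \(-\alpha\) is a root of \(b_f\) if and only if \(P\neq0\), and \(H=\bigoplus_{i\in\RR}H_i'\). Part ii) then follows from Corollary~\ref{cor-nonzero} and Proposition~\ref{prop-vanish}. The same two results show that \(P\neq0\) for some member of \(\TT\) if \(\nu_i\geq0\) for some \(i\in\RR\). If \(\nu_i<0\) for all \(i\in\RR\), then all levels are negative and \(P=0\) for every member. This proves i).
\end{proof}

\section{Proof of Theorem B}

By Proposition~\ref{prop-roots} and Lemma~\ref{lem-relation}, the number \(-\alpha-1\) is at most a simple root of \(b_f\), and it is a root exactly when \(f\) has a relation. Parts i) and ii) of Theorem~\ref{thm-B} therefore follow from Propositions~\ref{prop-some} and~\ref{prop-all} below.

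\subsection{Relations for some member of the class}

We first construct a relation on leading terms. Put
\[
J_S=\{g\in\OO\mid a_j(g)\geq0\text{ for all }j\in S\}.
\]

\begin{lemma}\label{lem-leading}
If \(S\) is deficient, then for some \(f\in\TT\) there is a tuple \(\gamma\) with support \(S\) such that \(\gamma\circ P_S\) vanishes on \(J_S\).
\end{lemma}

\begin{proof}
For \(i\in S\), let \(\mathfrak a_i=J_S\cap I_{S\setminus\{i\}}\) and let \(g_i\) be a general element of this ideal. The vector \(a(g_i)\) is the least one attained on \(\mathfrak a_i\), and by \eqref{eq-realize} it depends only on \(\TT\). If \(a_i(g_i)>0\), then \(P_i(\mathfrak a_i)=0\). Otherwise every class in \(P_i(\mathfrak a_i)\) has a representative in \(W_i(g_i)\), and \(e_i(g_i)\geq2\) because \(S\) is deficient.

When \(E_i\) is created, at most two of the points of \(E_i\setminus E_i^\circ\) are determined, and the others are free choices of later centers or of branches. So the configurations of these points can be prescribed within \(\TT\), independently for each \(i\). By Lemma~\ref{lem-line}~iii), we can choose \(f\) such that
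\begin{equation}\label{eq-notcontained}
H_i'\not\subseteq P_i(\mathfrak a_i)\quad\text{for all }i\in S.
\end{equation}

We claim that if \(g\in J_S\) and \(P_j(g)=0\) for all \(j\in S\setminus\{i\}\), then \(g\in\mathfrak a_i\). Suppose not. Among the \(j\in S\setminus\{i\}\) with \(a_j(g)=0\), choose one farthest from \(i\) in \(\Delta\). Let \(B\) be the component of \(\Delta\setminus\{j\}\) that contains \(i\). Then \(a_k(g)>0\) for all \(k\in S\setminus\{j\}\) outside \(B\). The form \(R_j(g)\) is non-zero and exact, so \(e_j(g)\leq0\) by Lemma~\ref{lem-line}~ii). Now Lemma~\ref{lem-W}~ii) gives an element \(g'\) that satisfies \eqref{eq-deficient} at \(j\). This contradiction proves the claim.

By the claim and \eqref{eq-notcontained}, the subspace \(P_S(J_S)\) of \(\bigoplus_{j\in S}H_j\) contains none of the subspaces \(H_i'\) with \(i\in S\). A general element of its annihilator therefore has support \(S\).
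\end{proof}

\begin{proposition}\label{prop-some}
A non-empty set \(S\subseteq\RR\) is the support of a relation for some member of \(\TT\) if and only if it is deficient.
\end{proposition}

\begin{proof}
Suppose that \(i\) and \(g\) satisfy \eqref{eq-deficient}. By Lemmas~\ref{lem-line}~i) and~\ref{lem-W}~i), the image of \(P_S\) contains \(H_i'\). So no relation has support \(S\).

Suppose now that \(S\) is deficient, and take \(f\) and \(\gamma\) from Lemma~\ref{lem-leading}. We keep \(\gamma\) fixed and modify \(f\). For \((\ell,i)\in\Pi\) with \(i\in S\), let
\[
\PP_{\leq}=\{g\in\PP\mid(\ell_j(g),j)\leq(\ell,i)\text{ for all }j\in S\},
\]
and define \(\PP_<\) with strict inequalities. As \((\ell,i)\) increases, these subspaces form a finite filtration that goes from \(J_S\cap\PP\) to \(\PP\). It is therefore enough to prove the following: if \(\gamma\circ P_S\) vanishes on \(\PP_<\), then after a suitable shear of type \((\ell,i)\) it vanishes on \(\PP_\leq\).

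The leading term at \(i\) identifies \(\PP_\leq/\PP_<\) with a finite-dimensional space \(\mathcal G\) of twisted functions, and \(\gamma\circ P_S\) induces a linear form \(\lambda_0\) on \(\mathcal G\). Let \(t\) be a shear of type \((\ell,i)\). The bijection \(g\mapsto g^t\) preserves levels and leading terms, so \(f^t\) has the same space \(\mathcal G\). By Lemma~\ref{lem-shear}, \(\gamma\circ P_S^t\) vanishes on the space \(\PP_<\) of \(f^t\), and the induced linear form \(\lambda_t\in\mathcal G^*\) satisfies
\[
(\lambda_t-\lambda_0)(\Psi_i(g))=\gamma_i(\partial_t(g)),\qquad g\in\PP_\leq\setminus\PP_<.
\]
In particular, the map \(t\mapsto\lambda_t-\lambda_0\) is linear.

If this map were not onto \(\mathcal G^*\), there would be some \(g\in\PP_\leq\setminus\PP_<\) with \(\gamma_i(\partial_t(g))=0\) for all \(t\). The elements \(g'\) in the definition of \(V(g)\) lie in \(J_S\cap\PP\subseteq\PP_<\) and have \(P_j(g')=0\) for \(j\in S\setminus\{i\}\). So \(\gamma_i\) also kills \(V(g)\). By Lemma~\ref{lem-span} it would kill \(H_i'\), which is false. Hence the map is onto, and we can choose \(t\) with \(\lambda_t=0\).
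\end{proof}

\subsection{Relations for all members of the class}

\begin{proposition}\label{prop-all}
Every member of \(\TT\) has a relation if and only if \(\dim\OO/I_S<d(S)\) for some \(S\subseteq\RR\).
\end{proposition}

\begin{proof}
The map \(P_S\) factors through \(\OO/I_S\). If the inequality holds, then \(P_S\) is not onto \(H_S\), by Lemma~\ref{lem-dS}. So \(P\) is never surjective.

Conversely, suppose that every member has a relation. Choose \(f\in\TT\), normalized as in Section~\ref{sec-shears}, for which \(\sum_{S\subseteq\RR}\rk P_S\) is maximal. Let \(\gamma\) be a relation for \(f\), with support \(S\). As \(\gamma\) is non-zero on \(H_S\), we have \(\rk P_S<d(S)\). It remains to prove that \(\ker P_S=I_S\).

Suppose that \(g\in\PP\) lies in \(\ker P_S\) but not in \(I_S\). Let \((\ell,i)\) be the largest of the pairs \((\ell_j(g),j)\) with \(j\in S\). Then \(\ell\geq0\). Let \(t\) be any shear of type \((\ell,i)\), and consider the family \(f^{\varepsilon t}\) for small \(\varepsilon\). For fixed \(h\in\PP\), the classes \(P_j^{\varepsilon t}(h)\) depend holomorphically on \(\varepsilon\), by \eqref{eq-expansion}. So none of the ranks can drop near \(\varepsilon=0\), and by maximality they are all constant. Hence the images of the maps \(P_S^{\varepsilon t}\) form a holomorphic subbundle of the bundle with fibers \(\bigoplus_{j\in S}H_j\).

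The section \(P_S^{\varepsilon t}(g^{\varepsilon t})\) of this subbundle vanishes at \(\varepsilon=0\), so its derivative there lies in the image of \(P_S\). By Lemma~\ref{lem-shear}, the derivative has component \(\partial_t(g)\) at \(i\) and zero at the other elements of \(S\). Thus \(\gamma_i(\partial_t(g))=0\) for every \(t\). Since \(\gamma\) is a relation, \(\gamma_i\) also kills \(V(g)\). By Lemma~\ref{lem-span} it kills \(H_i'\), a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-C}]
The first assertion is immediate. If both multiplicities vary, there is no resonant chain and no resonant arrowhead, and all the hypotheses of Proposition~\ref{prop-vanish} hold. In particular \(\dim H=\sum_{i\in\RR}(n_i-2)\geq1\). By Proposition~\ref{prop-roots}, the pair of multiplicities is \((0,1)\) if \(P=0\), it is \((1,0)\) if \(P\) is surjective, and it is \((1,1)\) otherwise. The first two cases occur because the multiplicities vary. The third requires \(\dim H\geq2\), and it is then attained by a member for which \(P\) has rank one.
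\end{proof}

\section{Relation with known roots}\label{sec-known}

The list in \cite[Thm.~B]{Bla24} has two parts. The first consists of the numbers \(-m/N_j\) with \(j\in T_s\) and \(1\leq m\leq N_j\). The second consists of the numbers \(-(k_i+v_i(g))/N_i\), with \(r_i\geq3\) and \(v_i(g)<N_i\), for which one of the residue numbers at \(E_i\) is zero or at least three are not integers. There \(g\) is subject to a normalization, which by \cite[Thm.~A]{Bla24} can be achieved without changing \(v_i(g)\). By \cite[Prop.~C]{Bla24}, the list contains the opposites of the jumping numbers in \((0,1)\).

\begin{proof}[Proof of Corollary~\ref{cor-D}]
Let \(-\alpha\) be a topological root. If an arrowhead is resonant, or if \(\nu_i\in\Gamma_i\) for some \(i\in\RR\), then \(-\alpha\) is in the list. Otherwise \(\alpha<1\), and Theorem~\ref{thm-A} gives a resonant chain. The element \(g\) of Lemma~\ref{lem-chain} then lies in the multiplier ideal of \(f^{\alpha-\varepsilon}\) but not in that of \(f^\alpha\). So \(\alpha\) is a jumping number, and \(-\alpha\) is in the list. Topological roots below \(-1\) that are not in the list are given in Section~\ref{sec-examples}.

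Now let \(\sigma\) be a possible root that is not in the list. If \(\sigma=-\alpha\), it is not topological. So \(\RR\neq\emptyset\), and \(P=0\) for some member, which then has the root \(\sigma-1\).

If \(\sigma=-\alpha-1\), there is some \(i\in\RR\) by Theorem~\ref{thm-B}. The conductor of \(\Gamma_i\) is \(v_i(\varphi_i)-k_i+1\), see \cite[\S\S2--3]{Bla24}. Also \(v_i(\varphi_i)\leq N_i\), because a branch of \(f\) goes through a free point of \(E_i\). Since \(\nu_i\geq1-k_i\), we get \(\nu_i+N_i\in\Gamma_i\). As \(\sigma\) is not in the list, we must have \(\nu_i+N_i\geq N_i\). So \(\sigma+1\) is a possible root by Theorem~\ref{thm-A}.
\end{proof}

\section{Some families of examples}\label{sec-examples}

\begin{example}
Consider \(r\geq3\) smooth, pairwise transversal branches with multiplicities \(N_1,\dots,N_r\). There is a single exceptional divisor \(E_0\), with \(N_0=N=\sum_{j=1}^r N_j\) and \(k_0=2\). Let \(\alpha=m/N\), and assume that at least three of the \(\alpha N_j\) are not integers, so that \(\RR=\{0\}\). The ideal \(I_\RR\) is the \((m-1)\)-th power of the maximal ideal. If \(m\geq2\), the least value of \(e_0(g)\) is \(r-m\). Theorem~\ref{thm-B} gives
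\[
-1-\tfrac mN\text{ is possible}\iff m\leq r-2,\qquad -1-\tfrac mN\text{ is topological}\iff\tbinom m2<r-2.
\]
For \(m\geq2\) these roots are not in Blanco's list, since they correspond to \(v_0(g)=N+m-2\). The simplest case is the classical root \(-3/2\) of four distinct lines. With multiplicities \((3,1,1,1)\) one obtains the topological root \(-4/3\).
\end{example}

In the next example both conditions of Theorem~\ref{thm-B} require a set with two elements.

\begin{example}\label{ex-two}
Let \(\TT\) be the class of two transversal branches with semigroup \(\langle3,4\rangle\). In suitable coordinates, and up to a constant, each member is
\[
f=x^7+x^3y^3+y^7+t_1x^6y+t_2xy^6+\cdots,
\]
where the dots stand for the other monomials above the Newton polygon. The two vertices of valency \(3\) have the monomial valuations \(v_1,v_2\) with weights \((3,4)\) and \((4,3)\), and \((N_i,k_i)=(21,7)\). Their neighbors have multiplicities \(6\), \(14\) and \(1\).

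For \(\alpha=8/21\) we have \(\RR=\{1,2\}\) and \(\nu_1=\nu_2=1\). Then \(\dim\OO/I_\RR=1<2=d(\RR)\). So \(-29/21\) is a topological root, and it is not in Blanco's list. The class \(P_i(1)\) is \(t_i\) times a non-zero class, so \(-8/21\) is a root if and only if \((t_1,t_2)\neq(0,0)\).

For \(\alpha=11/21\) we have \(\RR=\{1,2\}\) and \(\nu_1=\nu_2=4\). The elements \(y\) and \(x\) show that \(\{1\}\) and \(\{2\}\) are not deficient. However, \(v_1(g)=4\) forces \(v_2(g)=3\), and symmetrically, so \(\RR\) is deficient. Hence \(-32/21\) is a possible root.

This can be seen directly. Put \(f_0=x^7+x^3y^3\). The differentials of \(xyf_0^{-\alpha}\dd y\) and \(y^2f_0^{-\alpha}\dd x\) show that
\[
(yf_0^{-\alpha}+7\alpha x^7yf_0^{-\alpha-1})\,\dd x\wedge\dd y
\]
is exact. It follows that \(P_1(x)=\frac{t_1}7P_1(y)\), and likewise \(P_2(y)=\frac{t_2}7P_2(x)\). The classes \(P_1(y)\) and \(P_2(x)\) form a basis of \(H\), and \(P\) kills all monomials of degree at least \(2\). So \(P\) is surjective unless \(t_1t_2=49\). For the symmetric polynomial
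\[
x^7+7x^6y+x^3y^3+7xy^6+y^7,
\]
the two coordinates of \(P\) in this basis agree on \(1\), \(x\) and \(y\). Thus \(P\) has rank one and \(-32/21\) is a root.

In particular, \(-8/21\) is absent for some members of \(\TT\) and \(-32/21\) is present for some, but no member has both properties.
\end{example}

\end{document}
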